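\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Ordinal Definability without Powerset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $HOD$ need not be definable, even with parameters, in a model of $ZFC^{-}$, set theory without Powerset. This answers a question of Gitman. For every regular $\kappa$, the model can be the $H_{\kappa^{+}}$ of a cofinality-preserving extension of $L$. Moreover, $ZFC$ proves that there are countable transitive models of $ZFC^{-}$ in which the intersection of $HOD$ with a set is not a set. Nor need $HOD$ be a model of set theory: $\Delta_{0}$-Collection, $\Sigma_{1}$-Separation and countable Choice can each fail in it. It is also consistent with $ZFC$ that the analytical reals do not satisfy $\Sigma_{3}^{1}$-Comprehension. These results come from a coding theorem that makes every term of a given sequence definable, while giving no single formula access to more than finitely many of them.
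\end{abstract}

\maketitle

\tableofcontents

A model of set theory cannot define its own satisfaction relation, so it is a little surprising that it can say which of its sets are definable from ordinals. The explanation is reflection: whatever is definable from ordinals is already so definable in some $V_{\alpha}$ \citep{Godel1946,MyhillScott1971}. This makes $OD$ and $HOD$ into definable classes, and their definability is then used to show that $HOD$ satisfies $ZFC$. But the argument needs the $V_{\alpha}$ hierarchy, and so it needs Powerset.

In this paper we ask what happens in $ZFC^{-}$, the standard version of set theory without Powerset \citep{GHJ2016}. Some familiar theorems are known to break down there. Ground models need not be definable in their generic extensions \citep{GitmanJohnstone2014}, and formulae need not reflect to transitive sets \citep{FGK2019}. Whether $HOD$ remains definable was raised as an open problem by \citet{Gitman2021}. We show that it does not, and that most of the basic theory of $HOD$ is lost as well.
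\begin{itemize}
\item For any regular $\kappa$, there is an extension of $L$ in which the $HOD$ of $H_{\kappa^{+}}$ is not definable over $H_{\kappa^{+}}$ from any parameters (Theorem \ref{thm:undefinable}).
\item Provably in $ZFC$, there is a transitive model of $ZFC^{-}$ with a countable set of reals whose ordinal definable members do not form a set (Theorem \ref{thm:amenable}).
\item The $HOD$ of the hereditarily countable sets can fail to satisfy $KP$, and the analytical reals can fail to satisfy second-order arithmetic (Theorem \ref{thm:KP}).
\item The $HOD$ of $H_{\omega_{2}}$ can fail to satisfy countable Choice (Theorem \ref{thm:choice}).
\end{itemize}

Two earlier results point in this direction. First, \citet{GlazerMeadows2026} show that when Separation and Collection are restricted in complexity, the usual sentence for $V=HOD$ can be false in a model with a definable well-ordering. Our models satisfy both schemas in full, and we rule out every candidate definition. Second, under Projective Determinacy a short classical argument, presumably folklore, shows that the hereditarily countable sets have no \emph{parameter-free} definition of their $HOD$.\footnote{For each $m$, the reals that are $\Sigma_{m}$-definable from ordinals over $H_{\omega_{1}}$ carry a projective well-ordering, so under $PD$ there are only countably many of them. Hence some real is not ordinal definable over $H_{\omega_{1}}$. If the set of such reals were analytical, Moschovakis's basis theorem would give it an analytical member, which is absurd. See Chapter 6 of \citep{Moschovakis2009} for the ingredients.} We need no large cardinals, and we allow arbitrary parameters.

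The proof uses objects that are definable but look generic to all formulae below a given complexity. Such objects go back to \citet{Feferman1965}. We build them by taking least extensions into definable dense sets, as in \citep{FreireWilliams2025} and Section 2 of \citep{GlazerMeadows2026}. The strategy of hiding a definable coding forcing from simple formulae, by comparing it with a more symmetric forcing, is due to \citet{Harrington1974}. It was developed by \citet{KL2020,KL2022}, who use $\diamondsuit$ to handle infinitely many levels of complexity together and obtain, for example, a model whose analytical reals are exactly the constructible ones. Their work is the closest to ours in method, and we borrow both of these ideas. What we add is a way of hiding \emph{prescribed} sets. We put the genericity into the sets being coded, and we surround the real code with decoys that reproduce each of its small pieces. A back-and-forth argument then shows that a simple formula cannot tell the code from the decoys.

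Section \ref{sec:background} fixes the definitions and records two standard facts about forcing. Section \ref{sec:template} describes the coding and proves the general result (Theorem \ref{thm:template}) from a statement that we call the Concealment Lemma. That lemma is proved in Section \ref{sec:concealment}. The results listed above are then derived in Section \ref{sec:applications}.

\section{Background definitions}
\label{sec:background}

The theory $ZFC^{-}$ consists of Extensionality, Foundation, Pairing, Union, Infinity, the full Separation and Collection schemas, and the statement that every set can be well-ordered. It holds in $H_{\theta}$ for every uncountable regular $\theta$. We write $HC$ for $H_{\omega_{1}}$.

\begin{defn}
Let $M$ be a transitive model of $ZFC^{-}$. Let $OD^{M}$ be the set of $x\in M$ that are definable over $\langle M,\in\rangle$ from ordinals of $M$. Let $HOD^{M}$ be the set of $x\in M$ such that the transitive closure of $\{x\}$ is included in $OD^{M}$.
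\end{defn}

This definition is made from outside $M$, and our question is whether $M$ can match it from inside. If $M\models ZFC$, we get the usual classes of $M$. Note, however, that $HOD^{H_{\theta}}$ may be smaller than $HOD\cap H_{\theta}$, since its definitions can only quantify over $H_{\theta}$. A little of the usual theory survives.

\begin{prop}
\label{prop:survives}
$HOD^{M}$ is transitive, is closed under pairs and unions, and satisfies $\Delta_{0}$-Separation. If $X\subseteq Ord^{M}$ is definable over $M$ from ordinals, then $L[X]^{M}\subseteq HOD^{M}$.
\end{prop}

\begin{proof}
Pairs, unions and $\Delta_{0}$-definable subsets are definable over $M$ from the sets used to form them. Each member of the transitive class $L[X]^{M}$ is definable from $X$ and its position in the canonical well-ordering.
\end{proof}

We'll use this together with the fact that $H_{\theta}\cap L[X]=L_{\theta}[X]$ whenever $\theta$ is uncountable and regular and $X\subseteq\theta$.

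Now for the forcing facts. Our general reference is \citep{Jech2003}. In evaluating a name by a filter, we ignore any pairs whose second entry is not in the filter. Thus, a name for a poset also serves as a name for each of its subposets.

\begin{fact}
\label{fact:forcing}
($ZFC$) Let $\theta$ be uncountable and regular, let $\mathbb{S}\subseteq H_{\theta}$ be a $\theta$-c.c.\ poset, and let $A\subseteq H_{\theta}$.
\begin{enumerate}
\item The $H_{\theta}$ of an $\mathbb{S}$-generic extension consists of the values of the names in $H_{\theta}$.
\item For each formula $\varphi$ there is a formula $\varphi^{*}$, depending only on $\varphi$, such that for all $s\in\mathbb{S}$ and names $\bar{\sigma}\in H_{\theta}$,
\[
s\Vdash\text{``}\langle H_{\theta},\in,\dot{G},\check{A}\rangle\models\varphi(\bar{\sigma})\text{''}
\quad\Longleftrightarrow\quad
\langle H_{\theta},\in,\mathbb{S},\leq,A\rangle\models\varphi^{*}(s,\bar{\sigma}).
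\]
\end{enumerate}
\end{fact}

Since the uniformity in (2) will matter, let us recall where it comes from. Take a set of names in $H_{\theta}$ that is closed under subnames. By the chain condition, $H_{\theta}$ contains a function assigning to each statement $\sigma\in\tau$ or $\sigma=\tau$ about these names an antichain whose join is its Boolean value. The recursion equations for Boolean values characterize such functions, and they can be stated by quantifying over conditions. This handles $\in$ and $=$. A condition forces $\sigma\in\check{A}$ when densely many $s$ below it force $\sigma=\check{a}$ for some $a\in A$; for $\dot{G}$, we require $a\geq s$ instead. The usual clauses do the rest, with quantifiers ranging over the names in $H_{\theta}$.

The second fact lets us locate definable sets. Say that $N[h]$ is a \emph{$\theta$-fold extension} of $N\models ZFC$ if $\theta$ is uncountable and regular in $N$, and $h$ is generic for a $\theta$-c.c.\ product of $\theta$ copies of one poset, taken with supports of size less than some infinite cardinal $\kappa<\theta$. Permuting the coordinates shows that such a product is weakly homogeneous.

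\begin{lem}
\label{lem:fold}
If $N[h]$ is a $\theta$-fold extension of $N$, and $x\in H_{\theta}^{N[h]}$ is definable in $N[h]$ from parameters in $N$, then $x\in N$.
\end{lem}

\begin{proof}
The set $x$ is coded by a bounded subset of $\theta$. So by the chain condition it has a name $\dot{x}$ using only a set $A$ of fewer than $\theta$ coordinates. Let $s\in h$ force that the definition picks out $\dot{x}$, and enlarge $A$ to include the support of $s$. Every condition is compatible with $\pi s$ for some permutation $\pi\in N$ of $\theta$ with $\pi[A]\cap A=\emptyset$. Hence some such $\pi s$ belongs to $h$, and it forces that the same definition picks out $\pi\dot{x}$. So $x$ belongs to both $N[h\restriction A]$ and $N[h\restriction\pi[A]]$. These extensions are mutually generic, and so their intersection is $N$.
\end{proof}

\section{Classes can be made definable one at a time}
\label{sec:template}

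We fix the following setting for this section and the next.
\begin{itemize}
\item $\lambda$ is an infinite cardinal of $L$, and $\theta=(\lambda^{+})^{L}$.
\item $\QQ\subseteq L_{\theta}$ is a poset that is $\theta$-c.c.\ in $L$ and definable over $L_{\theta}$ with parameters.
\item $W=L[g]$ is a $\QQ$-generic extension, and $H=H_{\theta}^{W}$.
\item In $W$, the cardinal $\kappa=|\lambda|$ is regular and $\kappa^{<\kappa}=\kappa$. Note that $\theta=\kappa^{+}$ there.
\end{itemize}
The reader will lose little by taking $\kappa=\lambda=\omega$ and letting $\QQ$ add Cohen reals.

Given subsets $X_{0},X_{1},\ldots$ of $\theta$, we want each of them to become definable over $H_{\theta}$. Here is the plan. We choose constructible sets $T_{\langle n,\xi\rangle}\subseteq\theta$ in advance, and we force $T_{\langle n,\xi\rangle}$ to have a small code just when $\xi\in X_{n}$. If the chosen sets were uniformly definable, the whole sequence of $X_{n}$'s would become definable, which is too much. So we shall use sets whose definitions become more complex as $n$ grows, and which any fixed formula eventually mistakes for generic sets.

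\subsection{The coding forcing}

Let $I=(\omega+1)\times\theta$. We call $\langle n,\xi\rangle\in I$ an \emph{index} of \emph{level} $n$, and we write $I_{<n}$ for the set of indices of level less than $n$. An \emph{array} is a function $T:I\times\theta\to2$, which we identify with its graph. Its \emph{rows} are the sets $T_{i}=\{\alpha:T(i,\alpha)=1\}$. We write $T^{n}$ and $T^{<n}$ for the restrictions of $T$ to indices of level $n$ and of level less than $n$.

Let $\langle f_{\alpha}:\alpha<\theta\rangle$ list the constructible functions from $\lambda$ to $2$ in the order $<_{L}$. Since $\lambda$ is the largest cardinal of $L_{\theta}$, this list is definable over $L_{\theta}$ without parameters. Say that $Y\subseteq\theta$ is \emph{coded} if there is some $\mathcal{A}\in H_{\theta}$ such that for all $\alpha<\theta$,
\[
\alpha\in Y\quad\Longleftrightarrow\quad\exists A\in\mathcal{A}\ \forall s\in A\ (s\not\subseteq f_{\alpha}).
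\]
We add codes using a relative of the almost disjoint forcing of \citet{JensenSolovay1970}.\footnote{When $\lambda=\omega$, being coded amounts to being relatively $F_{\sigma}$ in the constructible reals, and the forcing is the familiar one from the theory of $Q$-sets; see \citep{FleissnerMiller1980}.}

\begin{defn}
For an array $T$ and $E\subseteq I$, let $\PP(T,E)$ consist of the pairs $p=\langle p^{+},p^{-}\rangle$ of sets of size less than $\kappa$ such that:
\begin{itemize}
\item $p^{+}$ consists of triples $\langle i,j,s\rangle$, where $i\in E$, $j<\theta$, and $s$ is a partial function from $\lambda$ to $2$ of size less than $\kappa$;
\item $p^{-}$ consists of triples $\langle i,j,\alpha\rangle$, where $i\in E$, $j<\theta$ and $\alpha\in T_{i}$; and
\item if $\langle i,j,s\rangle\in p^{+}$ and $\langle i,j,\alpha\rangle\in p^{-}$, then $s\not\subseteq f_{\alpha}$.
\end{itemize}
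The order is reverse inclusion in both coordinates, and $1=\langle\emptyset,\emptyset\rangle$.
\end{defn}

\begin{lem}
\label{lem:coding}
In $W$, the poset $\PP(T,E)$ is $<\kappa$-closed and $\theta$-c.c., and its generic extensions are $\theta$-fold. It forces that $T_{i}$ is coded for every $i\in E$.
\end{lem}

\begin{proof}
Closure is witnessed by unions. Given $\theta$ conditions, use $\kappa^{<\kappa}=\kappa$ to find $\theta$ of them for which the sets of pairs $\langle i,j\rangle$ mentioned form a $\Delta$-system, and for which the part of $p^{+}$ lying over the root is the same. The union of any two of these is a condition. Sorting triples according to $j$ presents the poset as a $<\kappa$-support product of $\theta$ copies of one poset.

Now let $G$ be generic, let $i\in E$, and put $A_{j}=\{s:\exists p\in G\ \langle i,j,s\rangle\in p^{+}\}$. We claim that $\{A_{j}:j<\kappa\}$ codes $T_{i}$. If $\alpha\in T_{i}$, we can extend any $p$ by adding $\langle i,j,\alpha\rangle$ to $p^{-}$ for an unused $j<\kappa$. If $\alpha\notin T_{i}$ and $j<\kappa$, we can extend any $p$ by adding $\langle i,j,s\rangle$ to $p^{+}$, where $s\subseteq f_{\alpha}$ is chosen to disagree with each $f_{\beta}$ such that $\langle i,j,\beta\rangle\in p^{-}$. The claim follows by genericity.
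\end{proof}

All of these posets lie inside $\PP(\mathbf{1},I)$, where $\mathbf{1}$ is the array with constant value $1$. From now on, a \emph{name}, without qualification, is a $\PP(\mathbf{1},I)$-name in $H$. The \emph{support} of a condition is the set of indices $i$ in its triples. The support of a name is the union of the supports of the conditions occurring hereditarily in it, so check names have empty support. Call $J\subseteq I$ \emph{small} if $J\in L_{\theta}$. Every support is included in a small set of the form $(\omega+1)\times\beta$.

We place two requirements on the sets $E$ that we use. The first bounds their complexity. The second supplies the decoys, which live at level $\omega$.

\begin{defn}
Fix a formula $\varepsilon(v,u)$, and let $E\subseteq I$ belong to $W$.
\begin{enumerate}
\item $E$ is \emph{simple} if $E=\{i\in I:\langle H,\in,g\rangle\models\varepsilon(i,u)\}$ for some $u\in H$.
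\item $E$ is \emph{rich} if for every $\beta<\theta$ and every $y\subseteq\beta$ in $W$, there are unboundedly many $\gamma<\theta$ such that $y=\{\xi<\beta:\langle\omega,\gamma+\xi\rangle\in E\}$.
\end{enumerate}
\end{defn}

\subsection{The general theorem}

Here is the \emph{Concealment Lemma}. Its first clause says that, above some level, no row is coded by accident. Its second says that a fixed formula learns nothing about $E$ beyond finitely many levels and the indices occurring in its parameters.

\begin{lem}
\label{lem:conceal}
There is an array $T\in L$ such that $T^{n}$ is definable over $L_{\theta}$ without parameters for each $n<\omega$, and such that the following hold in $W$ for any choice of $\varepsilon$.
\begin{enumerate}
\item There is some $d<\omega$ such that, if $E$ is simple and $i\in I\setminus E$ has level at least $d$, then $\PP(T,E)$ forces that $T_{i}$ is not coded.
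\item For each formula $\varphi$ of set theory and all sufficiently large $n<\omega$, there is an ordinal definable relation $\Phi$ with the following property. If $E$ is simple and rich, $J$ is small, and $p\in\PP(T,E)$ and the names $\bar{\sigma}$ are supported in $J$, then
\[
p\Vdash_{\PP(T,E)}\varphi^{H_{\theta}}(\bar{\sigma})\quad\Longleftrightarrow\quad\Phi\bigl(p,\bar{\sigma},J,E\cap(J\cup I_{<n})\bigr).
\]
\end{enumerate}
\end{lem}

Ordinal definability in $W$ has its ordinary meaning, since $W\models ZFC$. We postpone the proof to Section \ref{sec:concealment}, and first use the lemma to obtain the theorem on which our applications rest.

\begin{thm}
\label{thm:template}
Let $\langle X_{n}:n<\omega\rangle$ be a sequence of subsets of $\theta$ such that $\{\langle n,\xi\rangle:\xi\in X_{n}\}$ is definable over $\langle H,\in,g\rangle$ with parameters. Then $W$ has a $<\kappa$-closed, $\theta$-c.c.\ generic extension $W[G]$ such that $M=H_{\theta}^{W[G]}$ has the following properties.
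\begin{enumerate}
\item Each $X_{n}$ is definable over $M$ without parameters.
\item Each $x\in OD^{M}$ belongs to $H$ and is definable in $W$ from ordinals and finitely many of the $X_{n}$.
\item If $Z\subseteq H$ belongs to $W$ and is definable over $M$ with parameters, then $Z$ is definable in $W$ from ordinals, finitely many of the $X_{n}$, and one element of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
We start with the decoys. Ordering the elements of $H$ by their $<_{L}$-least $\QQ$-names gives a well-ordering of type $\theta$ that is definable over $\langle H,\in,g\rangle$ with parameters. Use it to list the pairs $\langle\beta,y\rangle$ with $y\subseteq\beta<\theta$ in a sequence of length $\theta$, repeating each pair $\theta$ times. Lay the corresponding characteristic functions end to end. Since $\theta$ is regular, we obtain the characteristic function of a set $D\subseteq\theta$. For $d<\omega$ and $F\subseteq\omega$ in $W$, let
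\[
E(d,F)=\{\langle d+k,\xi\rangle:k\in F\wedge\xi\in X_{k}\}\cup(\{\omega\}\times D).
\]
These sets are rich, and we may choose $\varepsilon$ so that all of them are simple. Now take $T$ and $d$ from Lemma \ref{lem:conceal}, let $E=E(d,\omega)$, and let $G$ be $\PP(T,E)$-generic over $W$.

(1) By Lemmas \ref{lem:coding} and \ref{lem:conceal}(1), $\xi\in X_{k}$ iff $T_{\langle d+k,\xi\rangle}$ is coded in $W[G]$. Both $T^{d+k}$ and $\langle f_{\alpha}:\alpha<\theta\rangle$ are definable without parameters over $L_{\theta}=L^{M}$. So this is a parameter-free definition over $M$.

(2) Suppose $\varphi(v,\bar{\alpha})$ defines $x$ over $M$. Then $x$ is ordinal definable in $W[G]$, so $x\in W$ by Lemma \ref{lem:fold}, and hence $x\in H$. By weak homogeneity, $x$ is the unique $y\in H$ such that $1\Vdash\varphi^{H_{\theta}}(\check{y},\check{\bar{\alpha}})$. Lemma \ref{lem:conceal}(2), with $J=\emptyset$, turns this into a definition in $W$ from ordinals and $E\cap I_{<n}$, for some $n$. The latter set is definable from $X_{0},\ldots,X_{n-1}$.

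(3) Suppose $\varphi(v,\sigma_{G})$ defines $Z$ over $M$. Choose $p\in G$ forcing that $\varphi(v,\sigma)$ defines $\check{Z}$ over $H_{\theta}$. Then
\[
Z=\{x\in H:p\Vdash\varphi^{H_{\theta}}(\check{x},\sigma)\}.
\]
Let $J$ be a small set supporting $p$ and $\sigma$. For some $n$, Lemma \ref{lem:conceal}(2) defines $Z$ in $W$ from ordinals, $E\cap I_{<n}$, and $\langle p,\sigma,J,E\cap J\rangle\in H$.
\end{proof}

\begin{rem*}
With the same $T$ and $d$, the proof works for any $E(d,F)$, provided we replace $X_{k}$ by $\emptyset$ when $k\notin F$. For $k\in F$, the formula defining $X_{k}$ does not depend on $F$. We shall need this in Section \ref{subsec:amenable}.
\end{rem*}

\section{The Concealment Lemma}
\label{sec:concealment}

The proof of Lemma \ref{lem:conceal} has three parts. First, we build an array whose finite levels are definable and whose tails are increasingly generic. Second, we show that a fixed statement about the coding extension survives when a sufficiently late tail is traded for one that really is generic. Third, we observe that generic rows can be permuted, and we use this to move whatever a formula might look at in among the decoys.

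\subsection{Building the array}

For $n<\omega$, let $\CC_{n}$ be the set of partial functions from $(I\setminus I_{<n})\times\theta$ to $2$ that belong to $L_{\theta}$, ordered by reverse inclusion. This poset is $<\theta$-closed in $L$. We write $U$ for the union of a generic filter, so that $T^{<n}\cup U$ is an array.

\begin{lem}
\label{lem:array}
There is an array $T\in L$ with the following properties.
\begin{enumerate}
\item For each $n<\omega$, $T^{n}$ is definable over $L_{\theta}$ without parameters.
\item For each formula $\chi$, the following holds for all sufficiently large $n<\omega$. Whenever $\langle L_{\theta},\in,T\rangle\models\chi(\bar{a})$, some $t\in\CC_{n}$ with $t\subseteq T$ forces over $L$ that $\langle L_{\theta},\in,T^{<n}\cup\dot{U}\rangle\models\chi(\bar{a})$.
\end{enumerate}
\end{lem}

There is a tension between these clauses. To meet a dense subset of $\CC_{n}$, infinitely many levels have to cooperate, but the definition of one level cannot consult the higher ones. So each level will consult a $\diamondsuit$-sequence instead. When that sequence guesses the array correctly, all the levels act together.

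\begin{proof}
Work in $L$. Write $T\restriction\beta$ for the restriction of an array to $((\omega+1)\times\beta)\times\beta$. Jensen's canonical $\diamondsuit_{\theta}$-sequence is definable over $L_{\theta}$ without parameters \citep{Devlin1984}. Reading it through G\"odel pairing and $<_{L}$, we get a sequence $\langle z_{\beta}:\beta<\theta\rangle$, definable in the same sense, such that for every array $T$ and every $b\in L_{\theta}$, the set of $\beta$ with $z_{\beta}=\langle T\restriction\beta,b\rangle$ is stationary. Let $\delta_{0},\delta_{1},\ldots$ list the formulae with two free variables in the language of $\in$ and one extra predicate.

Suppose that $n<\omega$ and $T^{<n}$ has been defined. Call $\beta$ an \emph{$n$-request} if $z_{\beta}=\langle s,\langle n,k,a\rangle\rangle$, where
\begin{itemize}
\item $k<n$ and $s$ is a function from $((\omega+1)\times\beta)\times\beta$ to $2$; and
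\item some $t\in\CC_{n}$ extends the part of $s$ at levels $\geq n$ and satisfies $\langle L_{\theta},\in,T^{<n}\rangle\models\delta_{k}(t,a)$.
\end{itemize}
In that case, let $t_{\beta}$ be the $<_{L}$-least such $t$.

We define $T^{m}$ by recursion on $m\leq\omega$. It is the union of a continuous increasing sequence $\langle u_{\beta}^{m}:\beta<\theta\rangle$ of partial functions in $L_{\theta}$, starting from $\emptyset$. We pass from $u_{\beta}^{m}$ to $u_{\beta+1}^{m}$ in two steps. First, if $\beta$ is an $n$-request for some finite $n\leq m$, and the part of $t_{\beta}$ at level $m$ is compatible with $u_{\beta}^{m}$, we adjoin that part. Second, we put $0$ at each point of $(\{m\}\times(\beta+1))\times(\beta+1)$ that still has no value. For finite $m$, this recursion refers only to $T^{<m}$ and to the finitely many formulae $\delta_{k}$ with $k<m$. So (1) follows by induction on $m$.

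We claim that if $k<n$ and $\delta_{k}(v,a)$ defines a dense subset of $\CC_{n}$ over $\langle L_{\theta},\in,T^{<n}\rangle$, then some member of that set is included in $T$. There is a club of $\beta$ such that $u_{\beta}^{m}$ has domain exactly $(\{m\}\times\beta)\times\beta$ for every $m\leq\omega$. Take $\beta$ in this club with $z_{\beta}=\langle T\restriction\beta,\langle n,k,a\rangle\rangle$. By density, $\beta$ is an $n$-request. For every $m\geq n$, the part of $t_{\beta}$ at level $m$ extends $u_{\beta}^{m}$, and so it is adjoined. Thus $t_{\beta}\subseteq T$, as claimed.

For (2), write $t\Vdash_{n}\psi(\bar{a})$ if $t$ forces that $\langle L_{\theta},\in,T^{<n}\cup\dot{U}\rangle\models\psi(\bar{a})$. Take formulae to be built using $\neg$, $\wedge$ and $\forall$. A condition $t$ forces the extra predicate to hold of $a$ iff $a\in T^{<n}\cup t$, and the other clauses are the usual ones, with $\forall$ ranging over $L_{\theta}$. So for each $\psi$, this relation is defined over $\langle L_{\theta},\in,T^{<n}\rangle$ by a single formula that has $n$ as a parameter. Hence, once $n$ is large enough, the claim applies to all of the following dense sets:
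\begin{itemize}
\item the conditions deciding $\psi(\bar{a})$, where $\psi$ is a subformula of $\chi$; and
\item the conditions that force $\forall v\,\psi(v,\bar{a})$ or force $\neg\psi(b,\bar{a})$ for some $b$, where $\forall v\,\psi$ is a subformula of $\chi$.
\end{itemize}
Induction on subformulae now shows that $\langle L_{\theta},\in,T\rangle\models\psi(\bar{a})$ iff $t\Vdash_{n}\psi(\bar{a})$ for some $t\subseteq T$ in $\CC_{n}$. The first family of dense sets handles negation, and the second handles the quantifier.
\end{proof}

We fix this array $T$ for the rest of the section.

\subsection{Trading a tail for a generic}

Suppose that $U$ is $\CC_{n}$-generic over $W$. By the product lemma, $g$ is $\QQ$-generic over $L[U]$. Since $\CC_{n}$ is $<\theta$-closed in $L$, we have $H_{\theta}^{L[U]}=L_{\theta}$, and $\QQ$ is still $\theta$-c.c.\ in $L[U]$.\footnote{The terms of a new antichain of length $\theta$ could be decided along a descending $\theta$-sequence of conditions, giving such an antichain in $L$.} So Fact \ref{fact:forcing}(1) gives
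\[
H_{\theta}^{W[U]}=H.
\]
In particular, $\kappa^{<\kappa}=\kappa$ and $\theta=\kappa^{+}$ still hold in $W[U]$. So for $E\in W$, the poset $\PP(T^{<n}\cup U,E)$ is a subset of $H$, and it is $\theta$-c.c.\ in $W[U]$ by the proof of Lemma \ref{lem:coding}.

It will be convenient to add the generic tail and its codes in one step.

\begin{defn}
For $E\subseteq I$ in $W$, let $\RR_{n}(E)$ consist of the pairs $\langle t,p\rangle\in\CC_{n}\times\PP(\mathbf{1},E)$ such that $(T^{<n}\cup t)(i,\alpha)$ is defined and equal to $1$ whenever $\langle i,j,\alpha\rangle\in p^{-}$. The order is coordinatewise.
\end{defn}

The requirement says exactly that $t$ forces $p\in\PP(T^{<n}\cup\dot{U},E)$. Thus $\RR_{n}(E)$ is dense in the iteration of these two forcings over $W$. We evaluate names using the second coordinates of the generic filter. By Fact \ref{fact:forcing}(1) in $W[U]$, their values make up the $H_{\theta}$ of the extension.

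\begin{lem}
\label{lem:transfer}
Let $\varphi$ be a formula, possibly with a predicate for an array. The following holds in $W$ for all sufficiently large $n<\omega$. If $E$ is simple and
\[
p\Vdash_{\PP(T,E)}\langle H_{\theta},\in,T\rangle\models\varphi(\bar{\sigma}),
\]
then there is some $t\subseteq T$ such that $\langle t,p\rangle\in\RR_{n}(E)$ and
\[
\langle t,p\rangle\Vdash_{\RR_{n}(E)}\langle H_{\theta},\in,T^{<n}\cup\dot{U}\rangle\models\varphi(\bar{\sigma}).
\]
\end{lem}

\begin{proof}
We push the hypothesis down to $L_{\theta}$, change the array there, and come back up. Let $u$ witness that $E$ is simple, and let $x=\langle p,\bar{\sigma},u\rangle$. The poset $\PP(T,E)$ is uniformly definable from $u$ over $\langle H,\in,g,T\rangle$. So by Fact \ref{fact:forcing} in $W$, the hypothesis, including the assertion that $p\in\PP(T,E)$, can be written as
\[
\langle H,\in,g,T\rangle\models\chi_{1}(x).
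\]
Choose a $\QQ$-name $\dot{x}\in L_{\theta}$ for $x$ and a condition $q\in g$ forcing this statement. By Fact \ref{fact:forcing} in $L$, the assertion that $q$ does so can be written as
\[
\langle L_{\theta},\in,T\rangle\models\chi_{2}(q,\dot{x},b),
\]
where $b$ is the parameter in the definition of $\QQ$. The formula $\chi_{2}$ depends only on $\varphi$, $\varepsilon$ and that definition. Let $n$ be large enough for Lemma \ref{lem:array}(2) to apply to $\chi_{2}$, and let $t\subseteq T$ be the condition it provides.

Now let $U\supseteq t$ be $\CC_{n}$-generic over $W$, and put $T^{*}=T^{<n}\cup U$. Then $\langle L_{\theta},\in,T^{*}\rangle\models\chi_{2}(q,\dot{x},b)$. The translations in Fact \ref{fact:forcing} do not depend on the ground model. Applying that fact in $L[U]$, and recalling that $q\in g$, we get $\langle H,\in,g,T^{*}\rangle\models\chi_{1}(x)$. Applying it in $W[U]$, we see that $p$ belongs to $\PP(T^{*},E)$ and forces $\langle H_{\theta},\in,T^{*}\rangle\models\varphi(\bar{\sigma})$. As $U$ was arbitrary, we are done.
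\end{proof}

\subsection{Back and forth}

We now work in $W$. Fix $n<\omega$ and two rich sets $E$ and $E'$ that agree on $I_{<n}$. They need not be simple. We want to show that $\RR_{n}(E)$ and $\RR_{n}(E')$ force the same things about $H_{\theta}$.

The support of $\langle t,p\rangle$ consists of the support of $p$ and the indices occurring in the domain of $t$. If $K\subseteq I$ is constructible, we can restrict conditions to $K$ and to $I\setminus K$, and this factors $\RR_{n}(E)$ as a product. Constructibility matters here, since first coordinates have to stay in $L$. For the same reason, we may only rename indices by constructible maps.

\begin{defn}
A \emph{matching} is a bijection $\pi\in L_{\theta}$ between small sets such that:
\begin{itemize}
\item $\pi$ and $\pi^{-1}$ fix every index of level less than $n$ in their domains; and
\item $i\in E$ iff $\pi(i)\in E'$, for all $i\in\mathsf{dom}(\pi)$.
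\end{itemize}
\end{defn}

A matching $\pi:J\to J'$ acts on conditions and names supported in $J$ by renaming indices. Since it does not move the rows of $T^{<n}$, it gives an isomorphism from the factor of $\RR_{n}(E)$ on $J$ to the factor of $\RR_{n}(E')$ on $J'$. Richness is exactly what we need to extend matchings.

\begin{lem}
\label{lem:extend}
Let $\pi$ be a matching with domain $J$, and let $J_{1}\supseteq J$ and $K$ be small. Then $\pi$ extends to a matching with domain $J_{1}$ that sends $J_{1}\setminus(J\cup I_{<n})$ outside $K$.
\end{lem}

\begin{proof}
Extend $\pi$ by the identity on $J_{1}\cap I_{<n}$, where $E$ and $E'$ agree. Let $B=J_{1}\setminus(J\cup I_{<n})$, and choose a constructible injection $e$ from $B$ into some $\beta<\theta$. Since $E'$ is rich, there are unboundedly many $\gamma<\theta$ with
\[
e[B\cap E]=\{\xi<\beta:\langle\omega,\gamma+\xi\rangle\in E'\}.
\]
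Take one above all the ordinals occurring in $K$ and in the range of $\pi$, and send each $i\in B$ to $\langle\omega,\gamma+e(i)\rangle$. The resulting map belongs to $L_{\theta}$ and is as required.
\end{proof}

\begin{lem}
\label{lem:invariance}
Let $\varphi$ be a formula of set theory and let $\pi$ be a matching. If $r\in\RR_{n}(E)$ and $\bar{\sigma}$ are supported in $\mathsf{dom}(\pi)$, then
\[
r\Vdash_{\RR_{n}(E)}\varphi^{H_{\theta}}(\bar{\sigma})\quad\Longleftrightarrow\quad\pi r\Vdash_{\RR_{n}(E')}\varphi^{H_{\theta}}(\pi\bar{\sigma}).
\]
\end{lem}

\begin{proof}
We use induction on $\varphi$, for all matchings at once, and we drop the superscript $H_{\theta}$. An atomic statement about $\bar{\sigma}$ depends only on the generic for the factor on $\mathsf{dom}(\pi)$, and there $\pi$ is an isomorphism. Conjunction is immediate. In the remaining cases we give one direction. The other follows by exchanging $E$ with $E'$ and $\pi$ with $\pi^{-1}$.

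($\neg$) Suppose that $r$ does not force $\neg\psi(\bar{\sigma})$. Then some $r_{1}\leq r$ forces $\psi(\bar{\sigma})$. By Lemma \ref{lem:extend}, extend $\pi$ to a matching $\pi_{1}$ whose domain includes the support of $r_{1}$. Then $\pi_{1}r_{1}\leq\pi r$, and $\pi_{1}r_{1}$ forces $\psi(\pi\bar{\sigma})$ by the induction hypothesis. So $\pi r$ does not force $\neg\psi(\pi\bar{\sigma})$.

($\forall$) Suppose that $r$ does not force $\forall v\,\psi(v,\bar{\sigma})$. Then there is a name $\tau$ such that $r$ does not force $\psi(\tau,\bar{\sigma})$. Extend $\pi$ to a matching $\pi_{1}$ whose domain includes the support of $\tau$. By the induction hypothesis, $\pi r$ does not force $\psi(\pi_{1}\tau,\pi\bar{\sigma})$. So it does not force $\forall v\,\psi(v,\pi\bar{\sigma})$.
\end{proof}

\begin{cor}
\label{cor:clash}
Suppose that $E$ and $E'$ also agree on a small set $J$ that supports $\bar{\sigma}$. If $r\in\RR_{n}(E)$ and $r'\in\RR_{n}(E')$ decide $\varphi^{H_{\theta}}(\bar{\sigma})$ in opposite ways, then their restrictions to $J\cup I_{<n}$ are incompatible.
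\end{cor}

\begin{proof}
The identity on $J$ is a matching. Extend it to a matching $\pi$ whose domain includes the support of $r$, and which sends indices outside $J\cup I_{<n}$ off the support of $r'$. Since $\pi\bar{\sigma}=\bar{\sigma}$, Lemma \ref{lem:invariance} shows that $\pi r$ and $r'$ are incompatible. Their supports are disjoint outside $J\cup I_{<n}$, and on that set $\pi r$ agrees with $r$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Lemma \ref{lem:conceal}]
We use the array $T$ from Lemma \ref{lem:array}, whose finite levels are definable as required.

(1) Let $d$ be large enough for Lemma \ref{lem:transfer} to apply to the formula ``row $v$ of the array is coded.'' Suppose that $E$ is simple, that $i\notin E$ has level at least $d$, and that some condition in $\PP(T,E)$ forces $T_{i}$ to be coded. Then in some $\RR_{d}(E)$-generic extension of $W$, row $i$ of $U$ is coded. Factor $\RR_{d}(E)$ into its parts on $\{i\}$ and on $I\setminus\{i\}$. Since $i\notin E$, the second coordinates of conditions belong entirely to the latter factor. So the code, being the value of a name, lies in the extension by that factor, and hence so does row $i$. This is impossible, because the row is generic over that extension for an atomless forcing.

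(2) Let $n$ be large enough for Lemma \ref{lem:transfer} to apply to both $\varphi$ and $\neg\varphi$. Let $\Phi(p,\bar{\sigma},J,e)$ say that there are a rich set $E'$ with $E'\cap(J\cup I_{<n})=e$ and some $t\subseteq T$ such that $\langle t,p\rangle$ belongs to $\RR_{n}(E')$ and forces $\varphi^{H_{\theta}}(\bar{\sigma})$. This does not mention $g$. Since $T\in L$, it is an ordinal definable relation in $W$.

Let $E$, $J$, $p$ and $\bar{\sigma}$ be as in the statement, and let $e=E\cap(J\cup I_{<n})$. If $p$ forces $\varphi^{H_{\theta}}(\bar{\sigma})$, then Lemma \ref{lem:transfer} gives $\Phi(p,\bar{\sigma},J,e)$, with $E'=E$. Conversely, suppose that $E'$ and $t$ witness $\Phi(p,\bar{\sigma},J,e)$, but some $p_{1}\leq p$ in $\PP(T,E)$ forces $\neg\varphi^{H_{\theta}}(\bar{\sigma})$. By Lemma \ref{lem:transfer}, there is $t_{1}\subseteq T$ such that $\langle t_{1},p_{1}\rangle$ forces $\neg\varphi^{H_{\theta}}(\bar{\sigma})$ in $\RR_{n}(E)$. But the restrictions of $\langle t_{1},p_{1}\rangle$ and $\langle t,p\rangle$ to $J\cup I_{<n}$ have a common extension, namely the restriction of $\langle t\cup t_{1},p_{1}\rangle$. This contradicts Corollary \ref{cor:clash}.
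\end{proof}

\section{Applications}
\label{sec:applications}

We start by noting that Theorem \ref{thm:template} often tells us exactly what $HOD^{M}$ is.

\begin{cor}
\label{cor:exact}
In Theorem \ref{thm:template}, suppose that $W$ is a $\theta$-fold extension of $L[X_{0},\ldots,X_{n}]$ for every $n$. Then
\[
OD^{M}=HOD^{M}=\bigcup_{n<\omega}L_{\theta}[X_{0},\ldots,X_{n}].
\]
\end{cor}

\begin{proof}
The union is included in $HOD^{M}$ by clause (1) and Proposition \ref{prop:survives}. It includes $OD^{M}$ by clause (2) and Lemma \ref{lem:fold}.
\end{proof}

\subsection{$HOD$ need not be definable}

To defeat definitions with parameters, we put so much information into each $X_{n}$ that no element of $H$ can account for it.

\begin{thm}
\label{thm:undefinable}
Let $\kappa$ be an infinite regular cardinal of $L$. Then $L$ has a cofinality-preserving generic extension in which, for $M=H_{\kappa^{+}}$, neither $OD^{M}$ nor $HOD^{M}$ is definable over $M$ with parameters. Indeed, their common intersection with $\mathcal{P}(\kappa)$ is not so definable.
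\end{thm}

\begin{proof}
Let $\lambda=\kappa$, and let $\QQ=Add(\kappa,I)$ add a Cohen set $c_{i}\subseteq\kappa$ for each $i\in I$. Put
\[
X_{n}=\{\kappa\cdot\xi+\eta:\xi<\theta\wedge\eta\in c_{\langle n,\xi\rangle}\}.
\]
Then $L[X_{0},\ldots,X_{n}]=L[g\restriction I_{<n+1}]$, and $W$ is a $\theta$-fold extension of this model. Let $M$ be given by Theorem \ref{thm:template}. Both forcings are $<\kappa$-closed and $\kappa^{+}$-c.c., so cofinalities are preserved. By Corollary \ref{cor:exact}, the subsets of $\kappa$ in $OD^{M}=HOD^{M}$ form the set
\[
Z=\mathcal{P}(\kappa)\cap\bigcup_{m<\omega}L[g\restriction I_{<m}],
\]
which belongs to $W$. Let $\dot{Z}$ be the $\QQ$-name given by this description.

Suppose that $Z$ is definable over $M$ with parameters. By Theorem \ref{thm:template}(3), membership in $Z$ is defined in $W$ by a formula $\psi(v)$ whose parameters are ordinals, $X_{0},\ldots,X_{n-1}$, and some $u\in H$. Take a $\QQ$-name $\dot{u}\in L_{\theta}$ for $u$, and let $q\in g$ force that $\psi$ defines $\dot{Z}$. Choose $\xi<\theta$ so that neither $\langle n,\xi\rangle$ nor $\langle\omega,\xi\rangle$ is a coordinate used by $q$ or $\dot{u}$. Then
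\[
q\Vdash\psi(\dot{c}_{\langle n,\xi\rangle})\wedge\neg\psi(\dot{c}_{\langle\omega,\xi\rangle}).
\]
The automorphism exchanging these two coordinates fixes $q$, $\dot{u}$ and the canonical names for $X_{0},\ldots,X_{n-1}$. So $q$ also forces $\psi(\dot{c}_{\langle\omega,\xi\rangle})$, which is a contradiction.
\end{proof}

Taking $\kappa=\omega$, we see that the reals definable over $HC$ from countable ordinals need not form a projective set. Note also that every formula reflects to a transitive set in $H_{\kappa^{+}}$. So adding that form of reflection to $ZFC^{-}$ does not restore the definability of $HOD$.

\subsection{$HOD$ need not be amenable}
\label{subsec:amenable}

One might hope to get around Theorem \ref{thm:undefinable} by adding a predicate for $HOD$ to the language. The next result shows that this can destroy Separation. It is a theorem of $ZFC$, with no further hypothesis.

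\begin{thm}
\label{thm:amenable}
There is a sequence of distinct reals $\langle c_{k}:k<\omega\rangle$ with the following property. For every $S\subseteq\omega$, there is a countable transitive model $M_{S}$ of $ZFC^{-}$ containing the sequence such that
\[
c_{k}\in HOD^{M_{S}}\quad\Longleftrightarrow\quad k\in S.
\]
Moreover, for all but countably many $S$, the set $\{c_{k}:k<\omega\}\cap HOD^{M_{S}}$ does not belong to $M_{S}$.
\end{thm}

The idea is to switch on the codes for the $c_{k}$ one at a time. Each formula notices only finitely many of these steps, so the axioms survive in the limit.

\begin{proof}
Let $\kappa=\lambda=\omega$ and $\QQ=Add(\omega,\omega_{1})$, and let $X_{k}=c_{k}$ be the $k^{th}$ Cohen real. Take $T$, $d$ and $G$ as in the proof of Theorem \ref{thm:template}. For finite $F\subseteq\omega$, the poset $\PP_{F}=\PP(T,E(d,F))$ is a factor of $\PP(T,E(d,\omega))$. Let $M_{F}$ be the $HC$ of $W[G\cap\PP_{F}]$. These models of $ZFC^{-}$ increase with $F$, have the same ordinals, and contain $\langle c_{k}:k<\omega\rangle$. We claim that:
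\begin{enumerate}
\item for each $k$, a single formula defines $c_{k}$ over every $M_{F}$ with $k\in F$;
\item if $k\notin F$, then $c_{k}\notin OD^{M_{F}}$; and
\item for each formula $\varphi$ and all sufficiently large $m$, $\varphi$ is absolute between $M_{F\cap m}$ and $M_{F}$ for every finite $F$.
\end{enumerate}
The first follows from the remark after Theorem \ref{thm:template}. That remark and Lemma \ref{lem:fold} also give $OD^{M_{F}}\subseteq L[\langle c_{j}:j\in F\rangle]$, which yields the second. For the third, let $n=d+m$ be large enough for Lemma \ref{lem:conceal}(2) to apply to $\varphi$ and $\neg\varphi$. Given parameters in $M_{F\cap m}$, take $\PP_{F\cap m}$-names $\bar{\sigma}\in H$ for them, and take $p\in G\cap\PP_{F\cap m}$ deciding $\varphi^{HC}(\bar{\sigma})$. These are supported in a small set $J\subseteq I_{<n}\cup(\{\omega\}\times\theta)$. Since $E(d,F\cap m)$ and $E(d,F)$ agree on $J\cup I_{<n}$, the condition $p$ makes the same decision in $\PP_{F}$. This proves the claim.

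The existence of a system of transitive models with these properties is a single statement, and we have used only finitely many axioms of $ZFC+V=L$ to force it. So we may carry out the construction over a countable transitive model of those axioms, making $W[G]$ a countable set.

Now let $S$ be any subset of $\omega$, and put $M_{S}=\bigcup_{m<\omega}M_{S\cap m}$. By induction on $\varphi$, each formula $\varphi$ is absolute between $M_{S\cap m}$ and $M_{S}$ for all large $m$. Indeed, a witness in $M_{S}$ to an existential formula lies in some later $M_{S\cap m'}$, and (3) brings that formula back down. Since each axiom of $ZFC^{-}$ holds in every $M_{S\cap m}$, it holds in $M_{S}$. Similarly, a formula with ordinal parameters defines $c_{k}$ over $M_{S}$ iff it does so over $M_{S\cap m}$ for all large $m$. So (1) and (2) give the displayed equivalence. Finally, if $\{c_{k}:k\in S\}\in M_{S}$, then $S$ belongs to the countable set $W[G]$.
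\end{proof}

\subsection{$HOD$ need not satisfy $KP$}

Next we show that there is a great deal of freedom in what $HOD^{HC}$ can be.

\begin{thm}
\label{thm:anything}
Let $\langle x_{n}:n<\omega\rangle$ be a sequence of sets of ordinals in a set-generic extension $L[h]$ of $L$. Then $L[h]$ has a generic extension in which each $x_{n}$ is definable over $HC$ without parameters, and
\[
OD^{HC}=HOD^{HC}=\bigcup_{n<\omega}L_{\omega_{1}}[x_{0},\ldots,x_{n}].
\]
\end{thm}

\begin{proof}
Let $\lambda$ be an infinite cardinal of $L$ that includes every $x_{n}$ and is at least the size of the forcing for $h$. Let $\QQ$ be the finite support product of $\theta=(\lambda^{+})^{L}$ copies of $Coll(\omega,\lambda)$, and let $W$ be a $\QQ$-generic extension of $L[h]$.

Let $N$ be $L$ or one of the models $L[x_{0},\ldots,x_{n}]$. By the intermediate model theorem, $L[h]$ is an extension of $N$ by a poset of size at most $|\lambda|$. The product of such a poset with $Coll(\omega,\lambda)$ is forcing equivalent to $Coll(\omega,\lambda)$.\footnote{See Lemmas 15.43 and 26.7 of \citep{Jech2003} for these two facts. When $\lambda$ is countable in $N$, the second is the uniqueness of the countable atomless forcing.} Hence $W$ is a $\QQ$-generic, and so $\theta$-fold, extension of $N$. In particular, $W=L[g]$ fits our setting with $\kappa=\omega$. Since $\langle x_{n}:n<\omega\rangle\in H$, we may apply Theorem \ref{thm:template} and Corollary \ref{cor:exact} with $X_{n}=x_{n}$.
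\end{proof}

So to break an axiom in $HOD^{HC}$, it suffices to break it in the union of a chain of inner models. The same example will serve for the \emph{analytical} reals. These are the reals definable without parameters in second-order arithmetic or, equivalently, over $HC$.

\begin{thm}
\label{thm:KP}
There is a generic extension of $L$ in which:
\begin{enumerate}
\item $HOD^{HC}$ satisfies neither $\Sigma_{1}$-Separation nor $\Delta_{0}$-Collection; and
\item the analytical reals do not satisfy $\Sigma_{3}^{1}$-Comprehension.
\end{enumerate}
\end{thm}

\begin{proof}
In $L$, take Suslin trees $\langle S_{k}:k<\omega\rangle$ on $\omega_{1}$ such that every finite product of distinct ones is c.c.c., and take an almost disjoint sequence $\langle b_{\alpha}:\alpha<\omega_{1}\rangle$ of infinite subsets of $\omega$. The standard constructions, with $<_{L}$-least choices, make the sequences of their countable initial segments $\Sigma_{1}$-definable over $L_{\omega_{1}}$ without parameters.\footnote{For the trees, run Jensen's construction for all $k$ together. At a limit level $\alpha$, take the least $L_{\eta}\models ZFC^{-}$ that contains the trees built so far and sees that $\alpha$ is countable. Extend the $<_{L}$-least family of branches, one through each node, that is generic over $L_{\eta}$ for the finite support product. The usual condensation argument seals the maximal antichains of each finite product of distinct trees.} Consider the forcing that adds a cofinal branch $B_{k}$ through $S_{k}$ and then, by the $\sigma$-centered forcing of \citet{JensenSolovay1970}, a real $y_{k}$ such that
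\[
B_{k}=\{\alpha<\omega_{1}^{L}:y_{k}\cap b_{\alpha}\text{ is finite}\}.
\]
Let $L[h]$ be the extension by the finite support product of these forcings, with one more factor adding a Cohen real $c\subseteq\omega$. Let $x_{k}=y_{k}$ if $k\in c$, and let $x_{k}=\emptyset$ otherwise.

If $F\subseteq\omega$ is finite and $l\notin F$, then $S_{l}$ remains Suslin after we add $B_{k}$ for $k\in F$. It also remains Suslin after the further $\sigma$-centered forcing that adds the corresponding reals $y_{k}$. Hence $L[x_{0},\ldots,x_{n}]$ contains a cofinal branch through $S_{l}$ iff $l\in c\cap(n+1)$. It does not contain $c$, which is generic over the other factors.

Now pass to the extension given by the proof of Theorem \ref{thm:anything}. There $\omega_{1}^{L}$ is countable, so $\langle S_{k}:k<\omega\rangle\in HOD^{HC}$. We have $c\notin HOD^{HC}$, and yet
\[
c=\{k:HOD^{HC}\models S_{k}\text{ has a cofinal branch}\}.
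\]
So $\Sigma_{1}$-Separation fails. Since $c$ is infinite, $HOD^{HC}$ satisfies that for every $m<\omega$ there is a cofinal branch through some $S_{k}$ with $k\geq m$. No $L[x_{0},\ldots,x_{n}]$ contains witnesses for all $m$, so $\Delta_{0}$-Collection fails too.

For (2), let $\mathsf{Br}(k,y)$ say that $\{\alpha<\omega_{1}^{L}:y\cap b_{\alpha}\text{ is finite}\}$ is a chain meeting every level of $S_{k}$. This can be checked on the initial segments computed by those $L_{\beta}$ in which every set is countable. So it is $\Pi_{1}$ over $HC$, and hence $\Pi_{2}^{1}$. By the Novikov--Kondo--Addison basis theorem, $\Pi_{2}^{1}$ statements are absolute to the analytical reals. If $k\in c$, then $y_{k}=x_{k}$ is analytical and $\mathsf{Br}(k,y_{k})$ holds. If $k\notin c$, then no real $y\in HOD^{HC}$, and so no analytical real, satisfies $\mathsf{Br}(k,y)$. Thus, over the analytical reals, the $\Sigma_{3}^{1}$ formula $\exists y\,\mathsf{Br}(k,y)$ defines $c$. But $c$ is not analytical.
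\end{proof}

These failures come as early as they can. Proposition \ref{prop:survives} gives $\Delta_{0}$-Separation in $HOD^{HC}$, and the absoluteness just used shows, in $ZFC$, that the analytical reals satisfy $\Sigma_{2}^{1}$-Comprehension.

\subsection{$HOD$ need not satisfy Choice}

In $ZF$, we well-order $HOD$ by comparing least definitions. Without Powerset, the members of a definable set may all be definable although no bound on the complexity of their definitions exists. Our last application exploits this.

We use a theorem of \citet{KL2017}, which confirmed a conjecture of Enayat. Let $\mathbb{J}\in L$ be their version of the perfect tree forcing of \citet{Jensen1970}. It has size $\omega_{1}$ in $L$, and for each $s\in2^{<\omega}$ it contains the tree of strings comparable with $s$. They prove that the finite support product of $\omega$ copies of $\mathbb{J}$ is c.c.c., and that in the extension the set $\{r_{k}:k<\omega\}$ of coordinate reals is lightface $\Pi_{2}^{1}$.

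\begin{thm}
\label{thm:choice}
Let $\kappa$ be an uncountable regular cardinal of $L$. Then $L$ has a cofinality-preserving generic extension in which $HOD^{H_{\kappa^{+}}}$ contains a family of nonempty sets of reals, indexed by $2^{<\omega}$, but contains no choice function for it.
\end{thm}

\begin{proof}
Let $\lambda=\kappa$, and let $\QQ\in L_{\theta}$ be the product just described. Then $W\models GCH$, so our setting applies. Let $X_{k}=r_{k}$, identifying subsets of $\omega$ with their characteristic functions, and let $M$ be given by Theorem \ref{thm:template}. Since $\kappa$ is uncountable, $M$ and $W$ have the same reals. So $R=\{r_{k}:k<\omega\}$ is definable over $M$ without parameters, and so is each of its members. Hence the family
\[
R_{s}=\{r\in R:s\subseteq r\}\qquad(s\in2^{<\omega})
\]
belongs to $HOD^{M}$. Each $R_{s}$ is nonempty by genericity.

Suppose that this family has a choice function in $OD^{M}$. By Theorem \ref{thm:template}(2), the function is definable in $W$ from ordinals and $r_{0},\ldots,r_{n-1}$, for some $n$. Its range is infinite, so some $r_{k}$ with $k\geq n$ is definable in the same way. Let $q\in g$ force that the definition picks out $\dot{r}_{k}$. Every extension of $q$ is compatible with $\pi q$ for some finite permutation $\pi$ of $\omega$ that fixes $0,\ldots,n-1$ and moves $k$. So some such $\pi q$ lies in $g$. But then the same definition picks out $r_{\pi(k)}\neq r_{k}$, which is a contradiction.
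\end{proof}

\begin{rem*}
If $\kappa$ is inaccessible in L, it remains so in this extension, and $\langle V_{\kappa},V_{\kappa+1}\rangle$ is a model of Kelley--Morse set theory. This model is definable in $H_{\kappa^{+}}$, and it interprets $H_{\kappa^{+}}$ using well-founded extensional relations on $\kappa$. Hence $R$ and each of its members are second-order definable without parameters, while no choice function for the $R_{s}$ is second-order definable from ordinals. So even in a universe satisfying $ZFC$, the hereditarily ordinal definable sets need not satisfy Choice once definitions may quantify over classes.
\end{rem*}

\begin{thebibliography}{99}

\bibitem[Devlin(1984)]{Devlin1984}
K.~J. Devlin. \emph{Constructibility}. Springer, 1984.

\bibitem[Feferman(1965)]{Feferman1965}
S.~Feferman. Some applications of the notions of forcing and generic sets. \emph{Fundamenta Mathematicae}, 56:325--345, 1965.

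\bibitem[Fleissner and Miller(1980)]{FleissnerMiller1980}
W.~G. Fleissner and A.~W. Miller. On $Q$ sets. \emph{Proceedings of the American Mathematical Society}, 78:280--284, 1980.

\bibitem[Freire and Williams(2025)]{FreireWilliams2025}
A.~R. Freire and K.~J. Williams. Non-tightness in class theory and second-order arithmetic. \emph{Journal of Symbolic Logic}, 90, 2025.

\bibitem[Friedman et~al.(2019)]{FGK2019}
S.-D. Friedman, V.~Gitman and V.~Kanovei. A model of second-order arithmetic satisfying AC but not DC. \emph{Journal of Mathematical Logic}, 19, 2019.

\bibitem[Gitman(2021)]{Gitman2021}
V.~Gitman. Set theory without powerset. Talk at the Models and Sets Seminar, University of Leeds, 10 November 2021.

\bibitem[Gitman et~al.(2016)]{GHJ2016}
V.~Gitman, J.~D. Hamkins and T.~A. Johnstone. What is the theory ZFC without power set? \emph{Mathematical Logic Quarterly}, 62:391--406, 2016.

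\bibitem[Gitman and Johnstone(2014)]{GitmanJohnstone2014}
V.~Gitman and T.~A. Johnstone. On ground model definability. In \emph{Infinity, Computability, and Metamathematics}. College Publications, 2014. arXiv:1311.6789.

\bibitem[Glazer and Meadows(2026)]{GlazerMeadows2026}
E.~Glazer and T.~Meadows. Loose inductive set theories. arXiv:2610.41862, 2026.

\bibitem[G\"odel(1946)]{Godel1946}
K.~G\"odel. Remarks before the Princeton bicentennial conference on problems in mathematics, 1946. In \emph{Collected Works}, volume II. Oxford University Press, 1990.

\bibitem[Harrington(1974)]{Harrington1974}
L.~Harrington. The constructible reals can be anything. Unpublished notes, 1974.

\bibitem[Jech(2003)]{Jech2003}
T.~Jech. \emph{Set Theory}. Third millennium edition. Springer, 2003.

\bibitem[Jensen(1970)]{Jensen1970}
R.~B. Jensen. Definable sets of minimal degree. In \emph{Mathematical Logic and Foundations of Set Theory}, pages 122--128. North-Holland, 1970.

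\bibitem[Jensen and Solovay(1970)]{JensenSolovay1970}
R.~B. Jensen and R.~M. Solovay. Some applications of almost disjoint sets. In \emph{Mathematical Logic and Foundations of Set Theory}, pages 84--104. North-Holland, 1970.

\bibitem[Kanovei and Lyubetsky(2017)]{KL2017}
V.~Kanovei and V.~Lyubetsky. A countable definable set containing no definable elements. \emph{Mathematical Notes}, 102, 2017. arXiv:1408.3901.

\bibitem[Kanovei and Lyubetsky(2020)]{KL2020}
V.~Kanovei and V.~Lyubetsky. On the `definability of definable' problem of Alfred Tarski. \emph{Mathematics}, 8(12), 2020.

\bibitem[Kanovei and Lyubetsky(2022)]{KL2022}
V.~Kanovei and V.~Lyubetsky. On the `definability of definable' problem of Alfred Tarski, Part II. \emph{Transactions of the American Mathematical Society}, 375(12), 2022.

\bibitem[Moschovakis(2009)]{Moschovakis2009}
Y.~N. Moschovakis. \emph{Descriptive Set Theory}. Second edition. American Mathematical Society, 2009.

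\bibitem[Myhill and Scott(1971)]{MyhillScott1971}
J.~Myhill and D.~Scott. Ordinal definability. In \emph{Axiomatic Set Theory}, Proceedings of Symposia in Pure Mathematics 13, Part I, pages 271--278. American Mathematical Society, 1971.

\end{thebibliography}

\end{document}
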